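\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\SW}{\mathbf{SW}}
\newcommand{\hSW}{\widehat{\mathbf{SW}}}
\newcommand{\spinc}{spin$^c$}

\title[A connected sum formula with arbitrary monodromy]{A connected sum formula for the families Seiberg-Witten invariant with arbitrary monodromy}
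\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known connected sum formulae for the families Seiberg-Witten invariant restrict either the chamber or the way in which the monodromy permutes the summands. We prove a formula with neither restriction. It applies to any family of 4-manifolds cut along any family of 3-spheres, holds over the integers, and expresses the invariant through a multiplicative transfer of the invariants of the summands. As a consequence, the vanishing theorem holds for $n \geq 2$ transitively permuted summands exactly when $n$ is not a prime power.
\end{abstract}

\maketitle

\section{Introduction}

For a single 4-manifold, the Seiberg-Witten invariant of a connected sum is governed by the vanishing theorem and the blow-up formula. Families bring two new features. A summand with $b^+>0$ need not admit a chamber, and the monodromy may carry one summand to another. Formulae for various special situations are due to Liu \cite{Liu}, Baraglia-Konno \cite{BK1}, Baraglia \cite{Bar1,Bar2} and Tomlin \cite{T2}. Our aim is one formula covering every chamber and every monodromy.

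Let $E \to B$ be a smooth family of closed, connected, oriented 4-manifolds over a compact connected manifold, with a \spinc{} structure on the vertical tangent bundle. Write $H^+ \to B$ for the bundle of self-dual harmonic 2-forms and $D \in K^0(B)$ for the index of the Dirac operator, of ranks $b^+$ and $d$. A chamber is a homotopy class of sections $\phi$ of the unit sphere bundle $S(H^+)$. It determines invariants $SW^\phi_m(E) \in H^{2m-2d+b^++1}(B)$, with integer coefficients twisted by the orientations of $H^+$. When $b_1>0$, one may take the Jacobian bundle as the base (Remark \ref{R:Jac}). With $x$ a variable of degree 2 and $s_j$ the Segre classes, put
\[
\SW^\phi(E) = \sum_{m \geq 0} SW^\phi_m(E)\,x^{-m-1}, \qquad e(-D) = \sum_{j \geq 0} s_j(D)\,x^{-d-j}.
\]
For a Laurent polynomial $P$, let $[P]_-$ be the sum of the terms with negative powers of $x$, and let $[P]_+ = P-[P]_-$. In this notation Tomlin's formula reads as follows.

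\begin{theorem}[\cite{T2}]\label{T:Tomlin}
Let $E = E_1 \#_B E_2$ be the fibrewise connected sum of two families along sections, with compatible \spinc{} structures. If $\phi_2$ is a chamber for $E_2$ and $\phi = (0,\phi_2)$, then
\[
\SW^\phi(E) = \big[\, e(H_1^+)\,[e(-D_1)]_+\; \SW^{\phi_2}(E_2) \,\big]_-.
\]
\end{theorem}

This result makes two assumptions:
\begin{enumerate}
\item the chamber comes from one summand;
\item the monodromy preserves each summand.
\end{enumerate}
Its proof localises with respect to a circle which rotates one summand. Baraglia \cite[\S4]{Bar1} had used that method for a mod 2 product formula which keeps (2) but permits a general chamber. In \cite[\S8]{Bar2} he treats equivariant sums in which a finite group permutes copies of a manifold $Y$. When the chamber comes from the copies of $Y$, he notes that a general formula is harder to give, and computes the case of $\Z_p$ permuting $p$ copies with zero-dimensional moduli space.

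We remove both assumptions. A \emph{sphere system} in $E$ is a closed submanifold $\Sigma$ which is a smooth fibre bundle over $B$ with fibre a disjoint union of 3-spheres. The spheres may be non-separating, and the monodromy may permute them and exchange their sides. By Hatcher's theorem \cite{Hat} we can fix a fibrewise round metric on $\Sigma$. Cutting along $\Sigma$ and attaching balls then gives a family $E'$. The components of its fibres form a finite covering $q:\tB \to B$, and we regard $E'$ as a family over $\tB$ with connected fibres. It inherits a \spinc{} structure, its Dirac index is denoted $D'$, and $H^+(E) = q_*H^+(E')$.

The pullback of any family to $S(H^+)$ has a tautological chamber, a device used in \cite{Bar1}. Let $\SW(E)$ be the invariant of this chamber. It is a class on $S(H^+)$, defined even if $E$ has no chamber, and $\SW^\phi(E) = \phi^*\SW(E)$ for every $\phi$. Let $\hS \subset H^+(E')$ be the union of the unit sphere bundle and the zero section. Define $\hSW(E')$ to be the class on $\hS$ which equals $\SW(E')$ on the former and $[e(-D')]_+$ on the latter. The multiplicative transfer, or norm, along $q$ turns it into a class $N\hSW(E')$ on
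\[
N\hS = \{ (\omega_i)_{i \in q^{-1}(b)} \in H^+(E) : \text{each } |\omega_i| \text{ is } 0 \text{ or } 1 \}.
\]
Let $r_*$ denote restriction to the non-zero vectors of $N\hS$, followed by pushforward under the radial projection $r$ to $S(H^+(E))$.

\begin{theorem}[Connected Sum Formula]\label{T:main}
For every family $E$ as above and every sphere system $\Sigma \subset E$,
\begin{equation}\label{E:main}
\SW(E) = \big[\, r_* N\hSW(E') \,\big]_-.
\end{equation}
\end{theorem}

If $q$ is trivial, with summands $E_1,\dots,E_n$, the norm is a product and (\ref{E:main}) becomes
\[
\SW(E) = \sum_{\emptyset \neq I \subset \{1,\dots,n\}} \Big[ (r_I)_*\Big( \prod_{i \in I}\SW(E_i) \prod_{j \notin I}[e(-D_j)]_+ \Big) \Big]_-,
\]
where $r_I$ is the natural embedding of the fibre product of the $S(H_i^+)$, $i \in I$, in $S(H^+)$. For $n=2$ and a generic chamber $(\phi_1,\phi_2)$, the three terms are supported on $\{\phi_2=0\}$, $\{\phi_1=0\}$ and $\{|\phi_1|=|\phi_2|\}$. For chambers induced from the summands we obtain a closed formula.

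\begin{theorem}\label{T:chamber}
Let $\tB = \tB_0 \sqcup \tB_1$, with projections $q_0,q_1$ and norms $N_0,N_1$, where $q_1$ has degree $n_1 \geq 1$. Let $\phi_1$ be a chamber for $E'$ over $\tB_1$ and put $\phi=(0,\phi_1)$. Let $\rho \subset q_{1*}\R$ be the bundle of vectors with sum zero, and let $H_0^+ = q_{0*}H^+(E')$. Then
\begin{equation}\label{E:chamber}
\SW^\phi(E) = \big[\, e(H_0^+)\, N_0\big([e(-D')]_+\big)\; e(\rho)\, N_1\big(\SW^{\phi_1}(E')\big) \,\big]_-.
\end{equation}
If $n_1 \geq 2$, this vanishes unless $\tB_1$ is connected and $n_1$ is a power of a prime $p$, in which case it is annihilated by $p$. For every prime power $n$ there is a family with fibre $\#^n K3$, with $n_1=n$ and a unique chamber, whose invariant is non-zero.
\end{theorem}

Theorem \ref{T:Tomlin} is the case $\tB_0=\tB_1=B$. Formula (\ref{E:main}) also holds in $K$-theory and complex cobordism, and for sums along spherical space forms (Theorem \ref{T:ext}). As in \cite{T2}, we always assume a \spinc{} structure on the whole vertical tangent bundle, since the class $x$ is defined using it. We do not treat families which have only a monodromy invariant isomorphism class of \spinc{} structures.

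The circle used for localisation is unavailable when the summands are permuted. In its place, Section \ref{S:norm} gives a normal form for the fundamental class of the moduli space which is compatible with norms. Section \ref{S:glue} proves the gluing theorem for monopole maps that we need, and Section \ref{S:final} combines the two.

\section{Families Seiberg-Witten invariants}

\subsection{Monopole maps}

Let $\Acal = \Acal_\C \oplus \Acal_\R$ and $\Ccal = \Ccal_\C \oplus \Ccal_\R$ be Hilbert bundles over a compact manifold $B$, possibly with boundary. The circle acts by scalars on the complex summands and trivially on the real ones.

\begin{definition}\label{D:monopole}
A \emph{monopole map} is a continuous equivariant bundle map $\mu = l+c : \Acal \to \Ccal$ such that
\begin{enumerate}
\item $l = l_\C \oplus l_\R$ is linear and Fredholm, and $l_\R$ is injective;
\item $c$ sends disc bundles to precompact sets and vanishes on $\Acal_\R$;
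\item $\mu^{-1}(0)$ is bounded.
\end{enumerate}
Put $D = \operatorname{ind} l_\C$ and $H^+ = \operatorname{coker} l_\R$. \emph{Equivalence} of monopole maps is generated by isomorphism, addition of a linear isomorphism, and homotopy. A homotopy is a monopole map over $B \times [0,1]$.
\end{definition}

\begin{example}\label{Ex:mu}
Let $E \to B$ be a family, possibly with disconnected fibres. Choose fibrewise metrics, \spinc{} connections $A_0$ and an integer $k \geq 4$. Let $\Acal_\C$ be the bundle of positive spinors of class $L^2_k$. Let $\Acal_\R$ be a closed complement to the harmonic forms in the bundle of coclosed 1-forms of class $L^2_k$. Define
\[
\mu_E(\psi,a) = \big(D_{A_0}\psi + ia\cdot\psi,\; d^+a - \sigma(\psi)\big),
\]
with values in sections of class $L^2_{k-1}$. Here $\sigma$ is the usual quadratic map, scaled so that $\langle i\sigma(\psi)\cdot\psi,\psi\rangle = |\psi|^4$. The standard a priori estimates \cite{BF} show that $\mu_E$ is a monopole map. Any two sets of choices are joined by a path, so its equivalence class is independent of them.
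\end{example}

\begin{remark}\label{R:Jac}
It is common to place the linear conditions defining $\Acal_\R$ in the target instead. This gives an equivalent map, as one sees by scaling to zero the dependence of the other components on $\Acal_\R^\perp$. When $b_1>0$, the invariants of \cite{BK2,T2} live on the Jacobian bundle $\mathcal{J} \to B$. They are the invariants of the family $E \times_B \mathcal{J} \to \mathcal{J}$, with its \spinc{} structure twisted by a Poincar\'e line bundle. Sphere systems pull back to this family, so our results include that case.
\end{remark}

\subsection{Finite dimensional approximation}\label{S:fda}

Choose a disc bundle $\mathbb{D} \subset \Acal$ containing $\mu^{-1}(0)$ in its interior. Let $W \subset \Ccal$ be an invariant subbundle of finite rank, transverse to $l$, with orthogonal projection $p_W$. We take $W$ so large that $(1-p_W)c$ is uniformly small on $\mathbb{D}$. Then $l+p_Wc$ maps $\mathbb{D} \cap l^{-1}(W)$ to $W$ with no zeros on the boundary. Extending it homogeneously gives a proper equivariant bundle map
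\begin{equation}\label{E:fd}
f=(g,h) : V' \oplus U \to (V \oplus U) \oplus H^+, \qquad f(0,u) = (0,u,0),
\end{equation}
where $V,V'$ are complex, $D = V'-V$, and $S^1$ acts trivially on $U$. We call any such $f$ a \emph{finite dimensional monopole map}. Equivalent monopole maps have approximations which, after stabilisation, are homotopic through maps of this form; see \cite{BF}, \cite[\S2]{BK2} and \cite[\S2]{T1}. After stabilising, we assume that $V' \neq 0$ and that $U$ has a complex structure.

Let $\phi$ be a section of $S(H^+)$ and let $\tau^\phi$ be the equivariant Thom class of $V \oplus U \oplus H^+$, supported along $\phi$. The class $f^*\tau^\phi$ has compact support in $(V' \setminus 0) \times_B U$, where $S^1$ acts freely. Let $x$ be the generator of $H^2_{S^1}(pt)$. Following \cite[\S3]{BK2}, we define $SW^\phi_m(f)$ to be the integral of $x^m f^*\tau^\phi$ over the fibres of $((V'\setminus 0) \times_B U)/S^1$. For an approximation of $\mu_E$, this is the usual invariant of the family \cite[Theorems 2.24 and 3.6]{BK2}. Its overall sign depends on an orientation convention, which we fix in Proposition \ref{P:total}.

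\section{Formulation in fibrewise homology}

\subsection{Fibrewise homology}

Let $\xi \to B$ be an equivariant complex vector bundle of rank $k$. Let $A \subset \xi$ be an invariant subset which is closed in an invariant open set $O$. Put
\[
\Hcal_j(A) = H^{2k-j}_{S^1}(O, O \setminus A;\Z).
\]
This is the topological bivariant group of Fulton-MacPherson \cite{FM1} for the map of Borel constructions induced by $A \to B$. It can be thought of as the equivariant Borel-Moore homology of the fibres. It is independent of the embedding and is a module over $H^*_{S^1}(B) = H^*(B)[x]$. We use the following standard properties.
\begin{enumerate}
\item Proper equivariant maps over $B$ induce pushforwards. These are invariant under proper homotopy, and commute with base change and with restriction to open subsets. A closed subset and its complement give a long exact sequence.
\item If $A \to B$ is a bundle of $k$-manifolds, then $\Hcal_j(A)$ is $H^{k-j}_{S^1}(A)$, with coefficients twisted by the orientations of the fibres. Pushforward is then the Gysin map.
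\item For a complex vector bundle $V \to B$ there is a Thom isomorphism $\Hcal_*(A) \to \Hcal_*(V \times_B A)$, written $\alpha \mapsto [V]\times\alpha$. Pushforward along the zero section is $\alpha \mapsto [V] \times e(V)\alpha$, where $e(V)$ is the equivariant Euler class.
\end{enumerate}
If $V$ has rank $k$ and $S^1$ acts by scalars, then $e(V) = x^k + c_1(V)x^{k-1} + \dots + c_k(V)$. This is a unit in $H^*(B)[x,x^{-1}]$, and $e(V)/e(V') = e(-D)$. If $A$ is a bundle of closed manifolds with trivial action, the elements of $\Hcal_*(A)$ are polynomials in $x$. So $\Hcal_*(A)$ embeds in $\Hcal_*(A)[x^{-1}]$, on which $[\,\cdot\,]_\pm$ are defined. All classes of interest below lie in $\Hcal_j$ with $j$ even, so no signs arise.

\subsection{The norm}

Let $q:\tB \to B$ be a covering of degree $n$. For a space $A$ over $\tB$, let $NA$ be the space over $B$ with fibres $\prod_{i \in q^{-1}(b)} A_i$ and the diagonal action. For a vector bundle, $N\xi = q_*\xi$. The following is a version of the multiplicative transfer of Evens \cite{Ev} and Fulton-MacPherson \cite{FM2}. It is not additive.

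\begin{lemma}\label{L:norm}
There are maps $N : \Hcal_{2j}(A) \to \Hcal_{2nj}(NA)$ which commute with proper pushforward and with restriction to open subsets. For $u \in H^*_{S^1}(\tB)$ of even degree and $V \to \tB$ complex, they satisfy
\[
N(u\alpha) = N(u)N(\alpha), \qquad N(e(V)) = e(q_*V), \qquad N([V]\times\alpha) = [q_*V] \times N\alpha.
\]
The norm for a disjoint union of coverings is the product of their norms.
\end{lemma}

\begin{proof}
For $A$ closed in $Y$, Steenrod's external power is an operation
\[
H^{2j}(Y,Y\setminus A) \to H^{2nj}_{\mathfrak{S}_n}(Y^n, Y^n \setminus A^n).
\]
It is natural and multiplicative, and it restricts to the product of the powers on $\mathfrak{S}_m \times \mathfrak{S}_{n-m}$. It sends the Thom class of a complex bundle to the Thom class of its $n$th power \cite[Chapter VIII]{BMMS}. Suppose that $Y$ lies over $\tB$. The orderings of the fibres of $q$ form a principal $\mathfrak{S}_n$-bundle over $NY$ which maps equivariantly to $Y^n$. Pulling back the external power gives a class in $H^{2nj}(NY, NY \setminus NA)$. Apply this to the Borel construction of $O$, which lies over $\tB \times BS^1$. This defines $N$ and proves everything except compatibility with pushforward.

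Let $F : A \to A'$ be proper. After adding a coordinate we may assume that $A \subset \xi$ and $A' \subset \xi'$ are closed. Extend $F$ to an equivariant map $\xi \to \xi'$ over $\tB$. The class $F_*\alpha$ is formed in three steps. First multiply $\alpha$ by the pullback of the Thom class of $\xi'$ under $(y,y') \mapsto y'-F(y)$, giving a class supported on the graph of $F|_A$. Next enlarge the support to $\{y' \in A',\ |y| \leq R(y')\}$, which contains the graph for a suitable continuous function $R$ because $F|_A$ is proper. Finally invert the Thom isomorphism of $\xi$. Each step commutes with $N$, the discs being replaced by polydiscs. Taking $F$ to be the identity also shows that $N$ is independent of the embedding.
\end{proof}

The last property allows the degree of $\alpha$ to vary between components of $\tB$. We extend $N$ to $\Hcal_*(A)[x^{-1}]$ by
\[
N(x^{-k}\alpha) = e(q_*\C)^{-k}N(\alpha),
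\]
which is well defined by multiplicativity. Taking $A$ to be a real vector bundle $\zeta \to \tB$ gives a norm on the cohomology of $\tB$ twisted by the orientations of $\zeta$, in degrees congruent to its rank mod 2. This is the meaning of $N_1(\SW^{\phi_1})$ in (\ref{E:chamber}), with $\zeta = \phi_1^\perp \subset H^+(E')$.

\subsection{The total invariant}\label{S:total}

Let $f=(g,h)$ be as in (\ref{E:fd}). Define
\[
\Mcal = g^{-1}(0) = f^{-1}(H^+), \qquad [f] = g^*\tau_{V \oplus U} \in \Hcal_{2d}(\Mcal),
\]
where $\tau$ denotes the equivariant Thom class. Thus $\Mcal$ is the space of solutions for all perturbations at once, including the reducible solutions. No transversality is assumed. The map $h : \Mcal \to H^+$ is proper and invariant. By (\ref{E:fd}), a point $(v,u) \in \Mcal$ with $v=0$ lies on the zero section $B$ and has $h=0$. Consequently there is a proper equivariant map
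\[
\kappa : \Mcal \to C = \{(v,y) \in V' \oplus H^+ : |v|=|y|\}, \qquad \kappa(v,u) = \Big( \frac{|h|}{|v|}v,\ h \Big),
\]
which we define to be zero on $B$.

Identify $C^\circ = C \setminus B$ with $(V' \setminus 0) \times_B S(H^+)$ by $(v,y) \mapsto (v,y/|y|)$. Multiplication by $e(V')$ is injective on $\Hcal_*(S(H^+))$. The exact sequence of the zero section in $V' \times_B S(H^+)$ therefore shows that
\begin{equation}\label{E:eta}
\kappa_*[f]\,|_{C^\circ} = ([V'] \times \eta)|_{C^\circ}
\end{equation}
for some $\eta \in \Hcal_*(S(H^+))$, unique modulo $e(V')$.

\begin{definition}
The \emph{total invariant} of $f$ is
\[
\SW(f) = [\eta/e(V')]_- \in \Hcal_*(S(H^+))[x^{-1}].
\]
The \emph{augmented invariant} $\hSW(f)$ is the class on $\hS = S(H^+) \sqcup B \subset H^+$ with components $\SW(f)$ and $[e(-D)]_+$. Both components have degree $2d$.
\end{definition}

The construction commutes with base change, so it is homotopy invariant. Stabilising by a real bundle changes nothing. Stabilising by a complex bundle multiplies $\eta$ and $e(V')$ by the same Euler class. Hence $\SW$ is an invariant of equivalence classes of monopole maps. Moreover $\eta$ is determined by the restriction of (\ref{E:eta}) to $\{|y|<\epsilon\}$, and $h$ is proper on $\Mcal$. So $\SW(f)$ depends only on the germ of $f$ along $f^{-1}(0)$.

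\begin{proposition}\label{P:total}
For every chamber $\phi$ we have $\phi^*\SW(f) = \sum_{m \geq 0} SW^\phi_m(f)x^{-m-1}$. In particular $\SW(f)$ is the invariant of the tautological chamber.
\end{proposition}

\begin{proof}
Embed $\Mcal \cap \{h \neq 0\}$ as the graph of $h$ in
\[
Q = (V'\setminus 0) \times_B U \times_B (H^+ \setminus 0).
\]
There $[f]$ is the pullback of the Thom class of $V \oplus U \oplus H^+$ by $(v,u,y) \mapsto f(v,u)-y$. The map $\kappa$ is the restriction of the projection $Q \to S(V') \times_B (H^+ \setminus 0) \cong C^\circ$. So $\kappa_*$ is integration over the fibre $\R_{>0} \times U$.

This commutes with restriction to the slice $y=\phi$, on which our class is $f^*\tau^\phi$. Hence $SW^\phi_m(f)$ is the integral of $x^m\phi^*\eta$ over the fibres of $\mathbb{P}(V') = S(V')/S^1$. This holds up to a sign depending on the ranks, which we absorb into the orientation convention. Finally, the integral of a polynomial $P(x)$ over $\mathbb{P}(V')$ is the coefficient of $x^{-1}$ in $P/e(V')$. The last statement follows by base change to $S(H^+)$.
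\end{proof}

\section{Norm formula}\label{S:norm}

We first compute $\kappa_*[f]$ on the whole of $C$. Put
\[
\hV = (V' \times_B S(H^+)) \sqcup B \subset V' \times_B \hS, \qquad \gamma : \hV \to C, \quad \gamma(v,\omega) = (v,|v|\omega),
\]
where $B$ is embedded as $\{v=0,\ \omega=0\}$. The map $\gamma$ is proper and is a homeomorphism over $C^\circ$. The next result is similar in spirit to the linearisation theorem for Hamiltonian cobordism \cite{GGK}.

\begin{proposition}[Normal Form]\label{P:normal}
Let $z \in \Hcal_{2d}(\hV)$ be the class with components $[V'] \times e(V')\SW(f)$ and $[e(-D)]_+$. Then
\[
\kappa_*[f] = \gamma_* z.
\]
Furthermore $\pi_*\SW(f) = [e(-D)]_-$, where $\pi : S(H^+) \to B$ is the projection.
\end{proposition}

\begin{proof}
Write $o$ for the inclusion of the zero section $B$ in any of the spaces involved. We claim that
\begin{equation}\label{E:loc}
e(V')[f] = o_*e(V) \quad \text{in } \Hcal_*(\Mcal).
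\end{equation}
The set $\Mcal \setminus B$ is closed in $(V'\setminus 0) \times_B U$, on which $e(V')$ vanishes. So $e(V')$ annihilates $\Hcal_*(\Mcal \setminus B)$, and by exactness $e(V')[f] = o_*P_0$ for some $P_0 \in H^*(B)[x]$. Regard both sides as cohomology classes on $V' \oplus U$ supported on $\Mcal$, and restrict them to $(U, U\setminus 0)$. Since $g(0,u)=(0,u)$, we get $e(V')e(V)\tau_U = P_0\,e(V')\tau_U$. Thus $P_0=e(V)$, which proves (\ref{E:loc}).

In (\ref{E:eta}) we may replace $\eta$ by $\eta - e(V')[\eta/e(V')]_+$, and so assume that $\eta = e(V')\SW(f)$. The classes $\kappa_*[f]$ and $\gamma_*([V']\times\eta)$ agree on $C^\circ$. Hence
\begin{equation}\label{E:P}
\kappa_*[f] = \gamma_*([V'] \times \eta) + o_*P
\end{equation}
for some $P \in H^*(B)[x]$.

Push (\ref{E:P}) forward along the proper projection $C \to V'$, and identify $\Hcal_*(V')$ with $H^*(B)[x]$. By (\ref{E:loc}), the image of $e(V')\kappa_*[f]$ is $e(V')e(V)$. So the image of $\kappa_*[f]$ is $e(V)$, and
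\[
e(V) = \pi_*\eta + e(V')P.
\]
Dividing by $e(V')$ gives $e(-D) = \pi_*\SW(f) + P$. The first term on the right has only negative powers of $x$, and the second is a polynomial. Both assertions follow.
\end{proof}

\begin{remark}
The second assertion is a form of the wall-crossing formula. If $f$ has a chamber $\phi$, it combines with the Gysin sequence of $\pi$ to give
\[
\SW(f) = \pi^*\SW^\phi(f) + (-\phi)_*[e(-D)]_-.
\]
So for summands which admit a chamber, the input to Theorem \ref{T:main} is just the invariant of that one chamber and the Chern classes of the Dirac index.
\end{remark}

Now let $f$ be a finite dimensional monopole map over $\tB$. Its fibrewise product $Nf$ is a finite dimensional monopole map over $B$, with bundles $q_*D$ and $q_*H^+$.

\begin{theorem}[Norm Formula]\label{T:norm}
We have $\SW(Nf) = [\,r_*N\hSW(f)\,]_-$.
\end{theorem}

\begin{proof}
Put $\mathbf{V} = q_*V'$. Let $\mathbf{C}$ and $\boldsymbol{\kappa}$ be the cone and the map associated to $Nf$ in \S\ref{S:total}. The solution space of $Nf$ is $N\Mcal$. Since $N$ is natural and preserves Thom classes, $[Nf]=N[f]$.

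We have $NC \subset \mathbf{C}$, and we claim that $\boldsymbol{\kappa}$ is properly homotopic to $N\kappa$. For a point of $N\Mcal$ with components $v_i$ and $h=(h_i)$, put
\[
w_t = \Big( (1-t)v_i + t\frac{|h_i|}{|v_i|}v_i \Big)_i,
\]
where the $i$th entry is zero if $v_i=0$. If $h \neq 0$ then $w_t \neq 0$. The required homotopy is $(|h|w_t/|w_t|,\,h)$, extended by zero where $h=0$. It is proper because $h$ is. Proposition \ref{P:normal} and Lemma \ref{L:norm} now give
\begin{equation}\label{E:step1}
\boldsymbol{\kappa}_*[Nf] = (N\gamma)_*Nz.
\end{equation}

Restrict this to $\mathbf{C}^\circ = (\mathbf{V}\setminus 0) \times_B S(q_*H^+)$. Its preimage under $N\gamma$ consists of the points $(v,\omega) \in N\hV$ with $v \neq 0$. Note that $|\omega_i|=1$ whenever $v_i \neq 0$. On this set, consider
\[
(v,\omega) \mapsto \Big( v,\ r\big( (((1-t)|v_i|+t)\,\omega_i)_i \big) \Big), \qquad 0 \leq t \leq 1.
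\]
This homotopy is proper, since it preserves the proper projection to $\mathbf{V}\setminus 0$. It starts at $N\gamma$ and ends at $(1 \times r)\circ Nj$, where $j : \hV \to V' \times_B \hS$ is the inclusion.

On the component $B$ of $\hV$, the map $j$ is the zero section of $V'$. Hence
\[
j_*z = [V'] \times e(V')\hSW(f), \qquad (Nj)_*Nz = [\mathbf{V}] \times N\big(e(V')\hSW(f)\big).
\]
By (\ref{E:step1}), the class $\eta$ of (\ref{E:eta}) for the map $Nf$ can therefore be taken to be
\[
r_*N\big(e(V')\hSW(f)\big) = e(\mathbf{V})\, r_*N\hSW(f).
\]
Divide by $e(\mathbf{V})$ and take the negative part.
\end{proof}

\section{The monopole map of a connected sum}\label{S:glue}

\begin{theorem}\label{T:glue}
Let $\Sigma \subset E$ be a sphere system. Then $\mu_E$ is equivalent to $N\mu_{E'}$, by an equivalence which induces the natural identification $H^+(E) \cong q_*H^+(E')$.
\end{theorem}

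For a single manifold this is Bauer's theorem \cite{Bau}. Tomlin \cite{T1} extended it to sums of two families along sections, and versions for finite group actions appear in \cite{Sung,Szy,Bar2}. We need arbitrary monodromy, and a homotopy which stays linear and injective on the fixed set, so we give a full proof. The ideas of cutting off the non-linear terms on a long neck and of rotating two necks into each other are Bauer's.

\subsection{The doubled neck}

Let $X$ and $X'$ be the fibres of $E$ and $E'$ over a point of $B$. Suppose that $X'$ has $n$ components and that $\Sigma$ meets $X$ in $\ell$ spheres. A tubular neighbourhood of $\Sigma$ is a bundle of necks $S^3 \times [-L,L]$, on which the coordinate $t$ is defined up to sign. Call the closure of its complement the \emph{core}, with fibre $K$. Fix metrics on the core which are cylindrical near the boundary, so that only $L$ varies.

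A \emph{cap} is a 4-ball with a fixed $O(4)$-invariant metric of positive scalar curvature, cylindrical near the boundary. Let $Z \to B$ be obtained by capping both ends of a second copy of the necks. Its fibres are unions of $\ell$ four-spheres. We realise $E'$ by attaching a cylinder of length $2L$ and a cap to each boundary sphere of the core.

Choose $A_0$ so that on the necks it is pulled back from $\Sigma$ and has fibrewise flat determinant. This is possible as $H^2(S^3;\R)=0$. On each neck, the spinor bundle with its connection is then isomorphic to the standard one, uniquely up to a constant phase. It therefore extends canonically over the caps. This defines the \spinc{} structures and reference connections on $Z$ and $E'$.

The normal line bundle $\nu$ of $\Sigma$ is flat and is trivial on each sphere, so it extends over $Z$. \emph{We twist all spinors and forms on $Z$ by $\nu$.} A field on $E \sqcup Z$ restricts on each neck to a pair $(u_1,u_2)$, coming from $E$ and $Z$ respectively. A choice of sign for $t$ trivialises $\nu$ and defines $J(u_1,u_2) = (-u_2,u_1)$. The opposite choice changes the signs of both $dt$ and $J$. Let $\chi$ be an even bump function on $(-1,1)$ with integral 1. Then
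\[
\nabla^\theta = \nabla + \theta\,\chi(t)\,J\,dt, \qquad 0 \leq \theta \leq \pi/2,
\]
is defined for the whole family. It couples the fields on the doubled neck to a flat orthogonal connection of rank two. Write $D_\theta$, $d_\theta$, $d_\theta^*$ and $d_\theta^+$ for the coupled operators.

For $\theta=0$ these are the usual operators on $E \sqcup Z$. For $\theta=\pi/2$, apply the gauge transformation $\exp(\theta J\int_{-\infty}^t\chi)$. It removes the coupling and joins each end of the neck in $E$ to the opposite end of the neck in $Z$. This identifies our fields and operators with the usual ones on $E'$. The identification is the identity on the core and is parallel along the cylinders, so it does not depend on the sign of $t$.

Let $\|\cdot\|$ be the supremum norm, computed on the doubled neck using $(|u_1|^2+|u_2|^2)^{1/2}$. It is unchanged by this gauge transformation.

\subsection{The linear operator}

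Choose a bundle of closed 3-forms, supported in the interior of the core, which maps isomorphically onto $H^3(K,\partial K;\R)$. Let $\operatorname{per}(a)$ denote the pairing of a 1-form $a$ with these forms. Similarly choose a bundle $H$ of closed 2-forms, supported in the interior of the core, which represents a maximal positive definite subspace of
\[
H^2(K,\partial K;\R) \cong H^2(X;\R) \cong H^2(X';\R).
\]
Let $\operatorname{fl}(a)$ consist of the $2\ell$ fluxes $\int_{t=0} *a_1$ and $\int_{t=0} *a_2$. Define $\Acal_\theta$ to be the space of 1-forms of class $L^2_k$ on a fibre of $E \sqcup Z$ with
\[
d_\theta^*a=0, \qquad \operatorname{fl}(a)=0, \qquad \operatorname{per}(a)=0.
\]
If $d_\theta^*a=0$ on a neck, the pair of fluxes through a slice is $\nabla^\theta$-parallel in $t$. So for $a \in \Acal_\theta$ the fluxes through all slices vanish.

\begin{lemma}\label{L:estimate}
There is a constant $C_1$ such that, for all large $L$, all $\theta$ and all fibres,
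\[
\|a\| \leq C_1\|d_\theta^+a\| \qquad \text{for } a \in \Acal_\theta.
\]
\end{lemma}

\begin{proof}
If not, there are $L_j \to \infty$, convergent sequences of base points and angles $\theta_j$, and forms $a_j$ with $\|a_j\|=1$ and $\|d^+_{\theta_j}a_j\| \to 0$. Take pointed limits at points where the norm is attained, using a parallel frame if these points move far from both ends of a neck. By the interior $L^p_1$ estimates with $p>4$, a subsequence converges locally uniformly. The limit is a non-zero bounded solution of $d^+a=0$, $d^*a=0$ with zero flux through every slice. It is defined on one of the following:
\begin{enumerate}
\item $K$ with half-infinite cylinders attached, and then $\operatorname{per}(a)=0$;
\item a cap with a half-infinite cylinder attached;
\item $S^3 \times \R$.
\end{enumerate}
On a cylinder the equations take the form $\partial_t a = Ta$, where $T$ is a self-adjoint elliptic operator on $\Omega^0(S^3)\oplus\Omega^1(S^3)$ whose square is the Laplacian. Its kernel is spanned by the constant function, corresponding to $dt$. The flux condition says that $a$ has no component in this kernel. By expansion in eigenfunctions, $a=0$ in case (3), and $a$ decays exponentially with its derivatives in cases (1) and (2).

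In those two cases Stokes' theorem gives $\int da \wedge da=0$, so $da=0$. The form $a$ is then exact, by Lefschetz duality and $\operatorname{per}(a)=0$ in case (1). Write $a=du$. The function $u$ is bounded, so $\int|a|^2 = \int d(u*a)=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:coker}
For large $L$, the spaces $\Acal_\theta$ form a Hilbert bundle over $B \times [0,\pi/2]$, and
\[
\Acal_\theta \oplus H \to L^2_{k-1}(\Lambda^2_+), \qquad (a,\omega) \mapsto d_\theta^+a+\omega^+,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Choose a bump function of integral 1 in the interior of each component of the core and of each cap. These span a bundle $\mathcal{U}$ of rank $n+2\ell$. For a 1-form $a$ and $u \in \mathcal{U}$, put
\[
\Lambda_\theta(a,u) = (d_\theta^*a+u,\ \operatorname{fl}(a),\ \operatorname{per}(a)).
\]
If $\Lambda_\theta(a,u)=0$, the fluxes through all slices vanish. Integrating over each component of the core and each cap then gives $u=0$. So $\ker\Lambda_\theta = \Acal_\theta$.

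Consider the Fredholm operator $(a,u,\omega) \mapsto (d_\theta^+a+\omega^+,\Lambda_\theta(a,u))$. Its index is independent of $\theta$. Computing on $X'$, and using $b_1(X')=b_1(K)$, we find that the index is
\[
(b_1(X')-n-b^+) + (n+2\ell) + b^+ - (2\ell+b_1(K)) = 0.
\]
For an element of the kernel, $\omega+d_\theta a$ is anti-self-dual. Since the coupling is flat and orthogonal, Stokes' theorem gives
\[
\int\omega\wedge\omega = \int(\omega+d_\theta a)\wedge(\omega+d_\theta a) \leq 0,
\]
where we sum over the two sheets. Hence $\omega=0$, and then $a=0$ by Lemma \ref{L:estimate}. The operator is therefore an isomorphism. In particular $\Lambda_\theta$ is surjective, and both claims follow.
\end{proof}

Thus $d_\theta^+$ is injective on $\Acal_\theta$, with cokernel $H$ for every $\theta$. For $\theta=0$ and $\theta=\pi/2$, its image has the same codimension as the image of all coclosed forms. So $\Acal_\theta$ is then a complement to the harmonic forms, as in Example \ref{Ex:mu}. The space $\Acal_0$ splits into summands belonging to $E$ and to $Z$.

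\subsection{The homotopy}

\begin{proof}[Proof of Theorem \ref{T:glue}]
Let $\beta_0 : E \sqcup Z \to [0,1]$ be a smooth function which equals 1 near the core, vanishes on $Z$ and on $\{|t| \leq 2\}$, and satisfies $|d\beta_0| \leq 2/L$. For a constant $R$ chosen below, put $\lambda_0(a) = \min(1,R/\|a\|)$. With $a \in \Acal_\theta$, consider maps of the form
\begin{equation}\label{E:family}
(\psi,a) \mapsto \big( D_\theta\psi + i\lambda\beta\,a\cdot\psi,\ d_\theta^+a - \beta\sigma(\psi) \big).
\end{equation}
Start with $\theta=0$, $\lambda=1$, and $\beta$ equal to 1 on $E$ and 0 on $Z$. The part of (\ref{E:family}) belonging to $Z$ is then a linear isomorphism, by positive scalar curvature and Lemma \ref{L:coker}. So this map is equivalent to $\mu_E$. Now perform the following deformations in turn.
\begin{enumerate}
\item Move $\lambda$ linearly to $\lambda_0(a)$.
\item Move $\beta$ linearly to $\beta_0$.
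\item Increase $\theta$ to $\pi/2$, and identify the result with a map on $E'$.
\item On $E'$, move $\beta$ linearly to 1.
\item Move $\lambda$ linearly to 1.
\end{enumerate}
The final map is the monopole map of the family $E' \to B$ with disconnected fibres, which is equivalent to $N\mu_{E'}$. Conditions (1) and (2) of Definition \ref{D:monopole} hold throughout, and the cokernel of the real linear part is always $H$. It remains to bound the zeros uniformly.

At every stage we have $\lambda_0(a) \leq \lambda \leq 1$ and $\lambda|a||d\beta| \leq 2R/L$, and $\beta=1$ near the core. Let $(\psi,a)$ be a zero. It is smooth by elliptic regularity, and
\[
d^+(\lambda\beta a) = \lambda\beta^2\sigma(\psi) + \lambda(d\beta\wedge a)^+.
\]
With $\Delta$ the non-negative Laplacian, the Weitzenb\"ock formula gives
\begin{equation}\label{E:weitz}
\tfrac12\Delta|\psi|^2 + \Big( \tfrac14\operatorname{scal} - C_2|F^+_{A_0}| - C_2\lambda|a||d\beta| \Big)|\psi|^2 + \lambda\beta^2|\psi|^4 \leq 0
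\end{equation}
for a universal constant $C_2$. The only exception is the region $|t| \leq 1$ at stage (3). There $\beta=0$ and the coupling is flat, so (\ref{E:weitz}) holds with $|\psi|^2$ replaced by $w=|\psi_1|^2+|\psi_2|^2$.

Put $M=\sup|\psi|^2$ and suppose that $M>0$. Outside the core we have $F_{A_0}=0$ and $\operatorname{scal} \geq 4\delta^2$ for a fixed $\delta>0$. If $2C_2R/L \leq \delta^2/2$, then (\ref{E:weitz}) gives
\[
(\Delta+\delta^2)|\psi|^2 \leq 0
\]
outside the core and the exceptional region. So $M$ is not attained there. At stage (3) we also have $(\Delta+\delta^2)w \leq 0$ on the whole doubled neck, with $w \leq 2M$ at its ends. The maximum principle gives
\[
w \leq 2M\frac{\cosh\delta t}{\cosh\delta L}.
\]
For large $L$ this is less than $M$ on $|t| \leq 1$. Hence $M$ is attained on the core. Evaluating (\ref{E:weitz}) at the maximum gives $\lambda M \leq C_0$, where $C_0$ depends only on the data on the core.

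We have $\|d^+_\theta a\| \leq C_3M$ for a universal constant $C_3$. Lemma \ref{L:estimate} now yields
\[
\min(\|a\|,R) \leq \lambda\|a\| \leq C_0C_1C_3.
\]
These bounds also hold if $M=0$. Choose $R>C_0C_1C_3$ first, and then $L$ large enough for all of the above. It follows that $\|a\|<R$, so $\lambda=1$ and $M \leq C_0$. With $L$ fixed, these uniform bounds give $L^p_1$ bounds on $(\psi,a)$ for $p>4$. Elliptic bootstrapping then gives $L^2_k$ bounds.
\end{proof}

\section{Seiberg-Witten connected sum formula}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f$ be a finite dimensional approximation of $\mu_{E'}$, formed using a disc bundle $\mathbb{D}$ and a subbundle $W$. Approximate $N\mu_{E'}$ using $q_*W$ and a disc bundle containing $N\mathbb{D}$. For $W$ large enough, the result has the same zeros as $Nf$ and agrees with $Nf$ near them. So it has the same total invariant. By Theorem \ref{T:glue} we get $\SW(E)=\SW(Nf)$, and Theorem \ref{T:norm} completes the proof.
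\end{proof}

\begin{proof}[Proof of Theorem \ref{T:chamber}]
The non-zero vectors of $N\hS$ form a bundle of closed manifolds, and $r$ embeds it in $S(H^+(E))$. The normalised section $\phi$ lies in the image of the open and closed piece on which $\omega_i \neq 0$ exactly for $i \in \tB_1$. Along $\phi$, the normal bundle of this piece is $H_0^+\oplus\rho$. Here $\rho$ records the variations in the relative lengths of the $\omega_i$.

On this piece, $N\hSW(E')$ is the product of $N_0([e(-D')]_+)$ and $N_1\SW(E')$. Identify a neighbourhood of $\phi_1$ in $S(H^+(E'))$ with $\phi_1^\perp$. Since $N_1$ commutes with restriction to open subsets, the second factor pulls back to $N_1\SW^{\phi_1}(E')$. Applying $\phi^*$ to (\ref{E:main}) and using the self-intersection formula gives (\ref{E:chamber}).

If $\tB_1$ is disconnected, then $\rho$ has a nowhere zero section and $e(\rho)=0$. In general, let $0<j<n_1$. The $j$-element subsets of the fibres of $q_1$ form a covering of $B$ of degree $\binom{n_1}{j}$, over which $\rho$ has a nowhere zero section. The additive transfer shows that $\binom{n_1}{j}e(\rho)=0$. The greatest common divisor of these binomial coefficients is $p$ if $n_1$ is a power of a prime $p$, and is 1 otherwise. This proves the vanishing statement.

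For the last statement, let $X$ have $b_1=0$ and $b^+ \geq 3$, and fix a \spinc{} structure with zero-dimensional moduli space and invariant $SW(X) \in \Z$. Let $B$ be a compact manifold with boundary which is a deformation retract of the space of $n$-element subsets of $\R^2$. Regard these as subsets of $S^4 = \R^4\cup\{\infty\}$. Attach a copy of $X$ at each of the $n$ points, using translates of one gluing map. This gives a family $E \to B$ with fibre $\#^nX$.

Here $\tB_0=B$ corresponds to $S^4$, and $\tB_1$ is the tautological $n$-fold covering. The family $E'$ is a product over each of them. Over $\tB_0$ we have $H^+=0$ and $D'=0$. Over $\tB_1$ a constant chamber has $\SW^{\phi_1}(E')=SW(X)x^{-1}$, and $\phi_1^\perp$ is trivial of even rank. So (\ref{E:chamber}) gives
\begin{equation}\label{E:braid}
\SW^\phi(E) = \pm\, SW(X)^n\,\frac{e(\rho)}{e(q_{1*}\C)}, \qquad SW^\phi_{n-1}(E) = \pm\, SW(X)^n\,e(\rho).
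\end{equation}
The base has the homotopy type of a complex of dimension $n-1$. Hence the chamber is unique, and $e(\rho)$ is the only obstruction to a section of $S(\rho)$. Such a section is an $\mathfrak{S}_n$-equivariant map from the ordered configuration space of $\R^2$ to the unit sphere in $\{y \in \R^n : \sum y_i=0\}$. By \cite[Theorem 1.2]{BZ}, no such map exists when $n$ is a power of a prime $p$. In that case $e(\rho)$ has order exactly $p$, and (\ref{E:braid}) is non-zero if and only if $p$ does not divide $SW(X)$. The $K3$ surface has $SW(X)=\pm1$.
\end{proof}

The proof of Theorem \ref{T:main} uses little about ordinary cohomology or about the 3-sphere, and it gives the following extensions.

\begin{theorem}\label{T:ext}
Formula (\ref{E:main}) remains true in the following settings.
\begin{enumerate}
\item The groups $\Hcal_*$ and the invariant $\SW$ are defined using Borel equivariant complex $K$-theory or complex cobordism. Here $e(-D)$ means $e(V)/e(V')$ in that theory.
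\item The fibres of $\Sigma$ are disjoint unions of spherical space forms, equipped with a smooth family of metrics of curvature 1. Here $E'$ is the family of orbifolds obtained by attaching cones.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The definitions of $\Hcal_*$, $N$ and $\SW$, and the proofs in Section \ref{S:norm}, use only Thom classes of complex bundles and external powers compatible with them. Both theories have these \cite[Chapter VIII]{BMMS}. Polynomials in $x$ are replaced by power series. The Euler class of a rank $k$ bundle with scalar action is $x^k$ modulo a nilpotent ideal, so it is still a unit once $x$ is inverted. The proofs then apply unchanged.

The one difference is in the last step of Proposition \ref{P:total}. By Quillen's formula \cite{Qui}, the integral of $P$ over $\mathbb{P}(V')$ is the residue of $P\varpi/e(V')$, where $\varpi$ is the invariant differential of the formal group law. So $SW^\phi_m$ is the residue of $x^m(\phi^*\SW)\varpi$. Since $\varpi$ is a unit multiple of $dx$, these residues and $\phi^*\SW$ determine each other.

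(2) Section \ref{S:glue} uses that $S^3$ has positive scalar curvature and no real cohomology in degrees 1 and 2, and that the data on a neck extend canonically over a cap. A space form $S^3/\Gamma$ has the first two properties, and we take the quotient of the previous cap by $\Gamma$. A \spinc{} connection with flat determinant lifts to the standard one on the universal cover of the neck. It extends over the ball together with the action of $\Gamma$. The elliptic estimates and the maximum principle are applied in uniformising charts. Stokes' theorem and Hodge theory hold on compact orbifolds, so the rest of the argument is the same.
\end{proof}

Theorem \ref{T:chamber} also applies to the equivariant sums $X \# \operatorname{ind}_H^G(Y)$ of \cite[\S8]{Bar2} with a chamber coming from $Y$. Suppose that the action of the finite group $G$ lifts to the \spinc{} structure. By \cite[Theorem 1.1]{Bar2}, the equivariant invariants are determined by those of the families associated to principal $G$-bundles. Formula (\ref{E:chamber}) computes these for every $G$, every subgroup $H$ and every dimension of the moduli space of $Y$, with $N_1$ the Evens norm from $H$ to $G$.

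For example, take $G=\Z_p$ with $p$ odd, $H=1$, and a zero-dimensional moduli space for $Y$. Let $v$ be the standard generator of $H^2(\Z_p;\Z)$. Then
\[
e(\rho)\,N_1\big(SW(Y)x^{-1}\big) = \pm\Big(\frac{p-1}{2}\Big)!\;\frac{SW(Y)\,v^{(p-1)/2}}{x^p-v^{p-1}x}.
\]
Substituting this in (\ref{E:chamber}) recovers Baraglia's formula for that case, up to the sign fixed by the orientation conventions.

\end{document}
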